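\documentclass[11pt]{article}
\usepackage[margin=2.5cm]{geometry}
\usepackage{amsthm,amsmath,amssymb,enumerate}
\newtheorem{theorem}{Theorem}
\newtheorem{corollary}{Corollary}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\theoremstyle{remark}
\newtheorem{remark}{Remark}
\newcommand{\prob}{\mathbb{P}}
\newcommand{\Ex}{\mathbb{E}}
\newcommand{\PP}{\mathbf{P}}
\newcommand{\EE}{\mathbf{E}}
\newcommand{\Pt}{\widetilde{\mathbf{P}}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\bPhi}{\overline{\Phi}}

\title{Fluctuations and transport properties of the L\'evy-Lorentz gas\\ at all scales and for all tail indices}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We consider the L\'evy-Lorentz gas when the distances between scatterers have a regularly varying tail of index $-\alpha$. Under the hypothesis of finite mean, Zamparo determined the annealed probability of a ballistic displacement and the annealed moments. We determine the annealed tail of the displacement for every $\alpha>0$, with a relative error that vanishes uniformly between the origin and the light cone. We deduce the asymptotics of all annealed moments, which proves the scaling conjectured by Burioni, Caniparoli, and Vezzani in the remaining case $\alpha<1$ and settles the critical cases. For $\alpha<1$ the typical position turns out to be uniformly distributed in a gap selected by the Fontes-Isopi-Newman diffusion, which corrects the limit law stated in the literature. In the quenched framework, we compute the exact exponential rate of large fluctuations when the mean is finite, and we prove superdiffusion when $\alpha<1$.
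\end{abstract}

\section{Introduction}

Barkai, Fleurov, and Klafter \cite{BFK} introduced the L\'evy-Lorentz gas as a model in which anomalous transport is caused by a frozen medium with very long empty gaps. Such media have since been built for light \cite{BBW}. The mathematical theory is well developed when the mean gap is finite, and much less so when it is infinite. Even for finite mean, the law of the displacement has been described only at the diffusive scale and at the ballistic scale. This paper removes both limitations. The present section recalls the model and what is known about it, and Section \ref{sec:main} states our results.

\subsection{The L\'evy-Lorentz gas model}

Let $\{\Delta_j\}_{j\in\Z}$ be i.i.d.\ positive random variables with law $\prob$. Scatterers are placed at the points $\omega_j$ defined by $\omega_0:=0$ and $\omega_j-\omega_{j-1}:=\Delta_j$. We call $[\omega_{j-1},\omega_j]$ the \emph{edge} $j$. Let $S_n:=V_1+\dots+V_n$ be a simple symmetric random walk with law $P$. The particle visits $\omega_{S_0},\omega_{S_1},\ldots$ at unit speed. Its collision times and its position are
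\[
T_n:=\sum_{i=1}^n|\omega_{S_i}-\omega_{S_{i-1}}|,\qquad X_t:=\omega_{S_{n-1}}+V_n(t-T_{n-1})\quad\text{for }t\in[T_{n-1},T_n).
\]
The \emph{quenched} law is $P$, the environment $\omega$ being fixed, and the \emph{annealed} law is $\PP:=\prob\times P$. Expectations are denoted by $\Ex$, $E$, and $\EE$. We have $|X_t|\le t$, and $X_t$ is symmetric under $\PP$. We set $Q(x):=\prob[\Delta_1>x]$ and $\mu:=\Ex[\Delta_1]\le+\infty$.

\subsection{Previous results}

For $\mu<+\infty$, Bianchi, Cristadoro, Lenci, and Ligab\`o \cite{BCLL} proved that $X_t/\sqrt{\mu t}$ is asymptotically standard normal in almost every environment. The large fluctuations were found by Zamparo \cite{Z}. They involve the function
\[
f_\alpha(y):=\sum_{0\le l<\frac{1-y}{2y}}\bigg[\Big(\frac{2l+2}{1+y}\Big)^\alpha-\Big(\frac{2l}{1-y}\Big)^\alpha\bigg],\qquad y\in(0,1).
\]
\begin{theorem}[Zamparo \cite{Z}]\label{thm:Z}
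Let $\mu<+\infty$ and let $Q$ be regularly varying with index $-\alpha\le-1$. For each $\delta>0$, uniformly in $y\in[\delta,1]$,
\[
\lim_{t\to\infty}\frac{\PP[X_t>yt]}{\sqrt t\,Q(t)}=\frac1{\sqrt{2\pi\mu}}\int_y^1f_\alpha\Big(\frac y\xi\Big)\frac{d\xi}{\xi^\alpha\sqrt{1-\xi}}.
\]
\end{theorem}
Under the same hypotheses, \cite{Z} gives the asymptotics of the annealed moments. It also shows that if $\mu<+\infty$, then the quenched moments are diffusive and $P[|X_t|>yt]$ decays at least like $e^{-c\sqrt{yt}}$, or exponentially if the gaps are bounded away from zero.

For $\mu=+\infty$, Bianchi, Lenci, and P\`ene \cite{BLP} studied gaps in the normal domain of attraction of a stable law of index $\alpha<1$. They identified the scale $t^{1/(1+\alpha)}$ of typical fluctuations and the scaling limit of the collision times; see Remark \ref{rem:BLP} about their limit law for $X_t$. The survey \cite{Lenci} points to the lack of quenched results in this regime. Other recent work concerns first-passage quantities \cite{BCP} and central limit theorems for dependent gaps \cite{Chen}.

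\subsection{Transport properties and heuristics}

For Pareto gaps, Burioni, Caniparoli, and Vezzani \cite{BCV} predicted that
\begin{equation}\label{BCV}
\EE[|X_t|^q]\sim C\begin{cases}
t^{q/(1+\alpha)}&\text{if }\alpha<1\text{ and }q<\alpha,\\
t^{q-\alpha^2/(1+\alpha)}&\text{if }\alpha<1\text{ and }q>\alpha,\\
t^{q/2}&\text{if }\alpha>1\text{ and }q<2\alpha-1,\\
t^{q-\alpha+1/2}&\text{if }\alpha>1\text{ and }q>2\alpha-1,
\end{cases}
\end{equation}
where $\sim$ means that the ratio tends to $1$. The last two lines are proved in \cite{Z}. To our knowledge the first two have remained open. Vezzani, Barkai, and Burioni \cite{VBB} derived the shape of the ballistic tail heuristically, by supposing that the particle finds one very long gap and then bounces inside it. Our proofs follow this picture.

\section{Main results of the paper and discussion}\label{sec:main}

Except where otherwise stated, we assume only that
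\begin{equation}\label{RV}
Q(x)=x^{-\alpha}\ell(x)\qquad\text{with $\alpha>0$ and $\ell$ slowly varying at infinity.}
\end{equation}
Set $\beta:=\alpha\wedge1$, $\nu:=1/(1+\beta)$, $\gamma:=1-\nu$, and $\mu(x):=\Ex[\Delta_1\wedge x]$. For $t>0$ define $a_t>0$ and $m_t\ge1$ by
\[
a_t^2=t\,\mu(a_t),\qquad m_t:=\frac t{a_t}=\frac{a_t}{\mu(a_t)}.
\]
By time $t$ the particle typically explores about $m_t$ edges, of total length about $a_t$. Both functions are non-decreasing and regularly varying, $a_t$ with index $\nu$ and $m_t$ with index $\gamma$. If $\mu<+\infty$, then $a_t\sim\sqrt{\mu t}$ and $m_t\sim\sqrt{t/\mu}$.

\subsection{Annealed fluctuations and annealed moments}

Our tail formula has three ingredients. The first describes typical fluctuations. Let $B$ be a standard Brownian motion with occupation density $L_v(x)$. Let $Z$ be an independent two-sided right-continuous subordinator with $Z(0)=0$ and Laplace exponent $\Gamma(2-\beta)\lambda^\beta$, and let $\Upsilon$ be an independent uniform variable on $[0,1]$. Set
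\[
A_v:=\int L_v(x)\,dZ(x),\qquad Y_u:=B_{A^{-1}(u)},\qquad \Xi_u:=Z(Y_u-)+\Upsilon\big(Z(Y_u)-Z(Y_u-)\big),
\]
and $\Xi:=\Xi_1$. We use $\prob$ and $P$ also for the laws of $Z$ and $B$. If $\alpha\ge1$, then $Z(x)=x$ and $\Xi$ is standard normal, with tail $\bPhi$. If $\alpha<1$, then $Y$ is the Fontes-Isopi-Newman diffusion \cite{FIN}.

The second ingredient counts the edges that the particle can reach. Let $\sigma_k$ be the hitting time of $k$ by $S$. For $k\ge1$ and $s>0$ set
\[
D_k:=T_{\sigma_k}-\omega_k,\qquad U(s):=\sum_{k\ge1}\PP[D_k<s].
\]
Thus $D_k$ is the \emph{delay} with which the particle reaches $\omega_k$, compared with free flight.
\begin{proposition}\label{prop:U}
As $s\to\infty$, $U(s)\sim c_\alpha m_s$, where
\[
c_\alpha:=\Big(\frac{\nu^2}2\Big)^{\gamma}\frac{\Gamma(\nu)\,\Gamma(2\nu)^2}{\Gamma(2-\beta)^\nu\,\Gamma(1+\gamma)\,\Gamma(3\nu)}.
\]
In particular $c_\alpha=\sqrt{2/\pi}$ for $\alpha\ge1$.
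\end{proposition}

The third ingredient accounts for the bounces in a long gap. Let $\Theta$ and $W$ be independent, with $\PP[\Theta\le u]=u^\gamma$ on $[0,1]$ and $\PP[W>w]=w^{-\alpha}$ on $[1,\infty)$. For $y\in(0,1)$ set
\[
h_\alpha(y):=\PP\big[\dist\big(1-(1-y)\Theta,\,2yW\Z\big)>y\big].
\]
The following lemma is proved in Appendix \ref{app:h}.
\begin{lemma}\label{lem:h}
The function $h_\alpha$ extends to a positive continuous function on $[0,1]$, with $h_\alpha(0)=1/(1+\alpha)$ and $h_\alpha(1)=1$. Moreover, for $y\in(0,1]$,
\[
F_\alpha(y):=c_\alpha\frac{(1-y)^\gamma}{y^\alpha}h_\alpha(y)=c_\alpha\gamma\int_y^1f_\alpha\Big(\frac y\xi\Big)\frac{d\xi}{\xi^\alpha(1-\xi)^{\nu}}.
\]
\end{lemma}

Our main result covers every $x\in[0,t)$, that is, every $x\ge0$ for which $\PP[X_t>x]>0$.
\begin{theorem}\label{thm:tail}
Assume \eqref{RV} and set $\Psi_t(x):=h_\alpha(x/t)\,U(t-x)\,Q(x)$. The following hold as $t\to\infty$.
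\begin{enumerate}[(i)]
\item If $\alpha\ge1$, whether or not $\mu$ is finite, then uniformly in $x\in[0,t)$
\[
\PP[X_t>x]\sim\bPhi(x/a_t)+\one_{\{x>a_t\}}\Psi_t(x).
\]
\item If $\alpha<1$, then for every constant $z_o>0$ and every function $z_t\to\infty$
\[
\PP[X_t>x]\sim\begin{cases}\PP[\Xi>x/a_t]&\text{uniformly in }x\in[0,z_oa_t],\\ \Psi_t(x)&\text{uniformly in }x\in[z_ta_t,t).\end{cases}
\]
The two regimes match, since $\PP[\Xi>z]\sim\frac{1-\alpha}{1+\alpha}c_\alpha z^{-\alpha}$ as $z\to\infty$.
\end{enumerate}
\end{theorem}

Taking $x=yt$ and using Proposition \ref{prop:U}, we obtain the following corollary. It reduces to Theorem \ref{thm:Z} when $\mu<+\infty$.
\begin{corollary}
For all $\alpha>0$ and $\delta>0$, $\PP[X_t>yt]/(m_tQ(t))\to F_\alpha(y)$ uniformly in $y\in[\delta,1]$.
\end{corollary}

Theorem \ref{thm:tail} is the analogue for this model of the whole-axis theorems for heavy-tailed sums \cite{Nagaev,DDS}. For $\alpha>1$ it locates the crossover from the Gaussian term to the long-gap term at $x\sim\sqrt{(\alpha-1)\mu t\ln t}$. Beyond the crossover, and as long as $x=o(t)$, the tail is $c_\alpha m_tQ(x)/(1+\alpha)$. The factor $1/(1+\alpha)$ appears because the particle is uniformly spread over the long gap. This is the delicate point of the proof, since \eqref{RV} allows lattice gaps and so gives no control on the phase of the bounces. We obtain the equidistribution from the randomness of the time at which the gap is found. The argument needs $\alpha>0$, and so does the result: Appendix \ref{app:zero} gives a slowly varying $Q$ for which $\PP[X_t>x]=o(U(t-x)Q(x))$ along a sequence with $a_t\ll x\ll t$.

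\begin{remark}\label{rem:BLP}
For $\alpha<1$, the limit of the rescaled position stated in \cite[Theorem 2.1]{BLP} (arXiv version) and in \cite{Lenci} is, up to normalization, the outer endpoint of the interval $[Z(Y_1-),Z(Y_1)]$. The proof there uses that $Z$ is a.s.\ continuous at $Y_1$. This is true of $B_v$ for a deterministic $v$, but $Y_1$ is a.s.\ a jump point of $Z$; see Section \ref{sec:scaling}. The interval is therefore non-degenerate, and Theorem \ref{thm:tail} shows that the limit is a uniform point of it. The scaling exponent of \cite{BLP} is unaffected. We do not use that theorem.
\end{remark}

We turn to moments. Let $g_q:=\EE[|\Xi|^q]$. This is a Gaussian moment if $\alpha\ge1$. If $\alpha<1$, it is finite exactly for $q<\alpha$, and we have no closed form for it. For $q>\alpha$ let
\[
d_q:=2\int_0^1qy^{q-1}F_\alpha(y)\,dy=2c_\alpha\frac{\Gamma(1+\gamma)\Gamma(q-\alpha+1)}{\Gamma(q-\alpha+1+\gamma)}\int_0^1qy^{q-1}f_\alpha(y)\,dy.
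\]
\begin{theorem}\label{thm:mom}
Assume \eqref{RV}. For every $q>0$,
\[
\EE[|X_t|^q]\sim\begin{cases}
g_qa_t^q&\text{if }q<\alpha\text{ or }q=\alpha>1,\\
\frac{2\alpha c_\alpha}{1+\alpha}\,m_t\int_{a_t}^t\ell(x)\frac{dx}x&\text{if }q=\alpha<1,\\
\sqrt{2/\pi}\;m_t\,\mu(t)&\text{if }q=\alpha=1,\\
d_q\,m_tt^qQ(t)&\text{if }q>\alpha\text{ and }\alpha\le1,\\
g_qa_t^q+d_q\,m_tt^qQ(t)&\text{if }q>\alpha>1.
\end{cases}
\]
\end{theorem}
For $\mu<+\infty$ this recovers the result of \cite{Z}. For $Q(x)=(x\vee1)^{-\alpha}$ with $\alpha<1$ we have $a_t\sim(t/(1-\alpha))^{\nu}$, so the theorem proves the first two lines of \eqref{BCV}. It also shows that the moment of order $q=\alpha$ grows like $t^{\alpha/(1+\alpha)}\ln t$. For $Q(x)=(x\vee1)^{-1}$ it gives $\EE[|X_t|]\sim2\sqrt{t\ln t/\pi}$, twice the value suggested by the Gaussian limit.

\subsection{Quenched fluctuations and quenched moments}

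The delays also control the quenched problem. The next theorem replaces the upper bounds of \cite{Z} with the exact rate. Set $\phi(\lambda):=-\Ex\big[\ln E[e^{-\lambda D_1}]\big]$ for $\lambda\ge0$.
\begin{theorem}\label{thm:qtail}
Assume only that $\mu<+\infty$. For $\prob$-a.e.\ $\omega$ and all $y\in(0,1)$,
\[
\lim_{t\to\infty}\frac1t\ln P[X_t>yt]=-\sup_{\lambda\ge0}\Big\{\frac y\mu\phi(\lambda)-(1-y)\lambda\Big\}\in(-\infty,0).
\]
\end{theorem}
In \cite{Z} it is asked whether infinite mean produces quenched superdiffusion. It is conjectured there that the quenched moments scale with a deterministic exponent and a coefficient that may depend on the sample. We confirm the exponent, but for $\alpha<1$ there is no limiting coefficient.
\begin{theorem}\label{thm:qmom}
Assume \eqref{RV} with $\alpha\le1$. For $\prob$-a.e.\ $\omega$ and all $q>0$,
\[
\lim_{t\to\infty}\frac{\ln E[|X_t|^q]}{\ln t}=\frac q{1+\alpha}.
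\]
If $\alpha<1$, then moreover $\limsup_{t\to\infty}a_t^{-q}E[|X_t|^q]=+\infty$.
\end{theorem}

\section{Preliminaries to the proofs of the main theorems}

The letters $c$ and $C$ denote positive constants that may change from line to line. We use freely Karamata's theorems and Potter's bounds \cite{BGT}. In particular, $\mu(x)$ is regularly varying with index $1-\beta$, and
\[
\rho(x):=\frac{xQ(x)}{\mu(x)}\le1,\qquad\lim_{x\to\infty}\rho(x)=1-\beta,\qquad\rho_t:=\rho(a_t)=m_tQ(a_t).
\]
The inequalities of Bennett, Azuma-Hoeffding, and Harris can be found in \cite{BLM}.

\subsection{Delays and excursions}

The delay $D_k$ is twice the time spent moving to the left before step $\sigma_k$. Hence it is non-decreasing in $k$. It depends only on the walk up to $\sigma_k$ and on $\{\Delta_j\}_{j<k}$, and it is non-decreasing in each $\Delta_j$. With $D_0:=0$, its increments are independent under $P$. The particle first enters the edge $k$ at time $H_k:=D_k+\omega_{k-1}$.

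For $x\ge0$ let $\kappa=\kappa(x):=\min\{k\ge1:\omega_k>x\}$. The particle first exceeds $x$ immediately after time $D_\kappa+x$, so
\begin{equation}\label{incl}
\{X_t>x\}\subseteq\{D_\kappa<t-x\}.
\end{equation}

Call \emph{excursion} from the edge $k$ the possibly empty piece of trajectory between two consecutive crossings of this edge. Let $\mathsf T_{k,j}$ be the total duration of the first $j$ excursions. It does not depend on $\Delta_k$.
\begin{lemma}\label{lem:exc}
For every $\omega$, all integers $k,j,l\ge1$, and all $w>0$,
\[
P[\mathsf T_{k,j}>w]\le\frac jl+\frac{2j}w\sum_{0<|i|<l}\Delta_{k+i},\qquad P\Big[H_k\le4k\sum_{|i|<k}\Delta_i\Big]\ge\frac14.
\]
\end{lemma}
\begin{proof}
An excursion crosses the $l$th edge on its side with probability $1/(l+1)$, and it crosses each edge on its side twice on average. Markov's inequality gives the first bound. Before leaving $(-k,k)$, the walk crosses each edge at most $k$ times on average, and it leaves through $k$ with probability $1/2$. Markov's inequality gives the second bound.
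\end{proof}

We shall also use an elementary fact: if $0\le x\le\Delta$ and $I$ is an interval, then
\begin{equation}\label{saw}
\Big|\,\big|\{\tau\in I:\dist(\tau,2\Delta\Z)>x\}\big|-(1-x/\Delta)|I|\,\Big|\le2x.
\end{equation}

\subsection{Collision times}\label{sec:scaling}

The clock $A$ is continuous, strictly increasing, and unbounded. Let $\varsigma_x$ be the hitting time of $x$ by $B$. The scaling properties of $B$ and $Z$ give the identities in law
\begin{equation}\label{selfsim}
A_{\varsigma_x}\overset{d}{=}x^{1/\gamma}A_{\varsigma_1},\qquad\Xi_u\overset{d}{=}u^\nu\,\Xi.
\end{equation}
They also show that the probability that $Y_u$ is a jump point of $Z$ does not depend on $u>0$. For bounded measurable $f$ we have the occupation formula $\int_0^{A_v}f(Y_u)\,du=\int fL_v\,dZ$. If $\alpha<1$, then $dZ$ is purely atomic, so $Y_1$ is a.s.\ a jump point of $Z$. In particular, the law of $\Xi$ is continuous, as well as symmetric.

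Let $\pi_z(x)$ be the probability, given $Z$, that $Z(x-)+\Upsilon(Z(x)-Z(x-))>z$. The next lemma is an instance of the time-change method of Stone \cite{Stone}, used for related models in \cite{KK,FIN}. The convergence of collision times under normal attraction is due to \cite{BLP}.
\begin{lemma}\label{lem:coupling}
Let $u\to\infty$ along a sequence. One can construct $Z$ and, for each $u$, an environment on one probability space, and $B$ and, for each $u$, a walk on another, so that the following hold a.s.\ on the product space for any fixed $x,w,z>0$.
\begin{enumerate}[(i)]
\item If $k=\lceil m_ux\rceil$, then $D_k/u\to A_{\varsigma_x}$ and $\one_{\{\sigma_k<\sigma_{-k}\}}\to\one_{\{\varsigma_x<\varsigma_{-x}\}}$.
\item If $\alpha<1$, then $u^{-1}\int_0^{wu}\one_{\{X_t>za_u\}}dt\to\int_0^w\pi_z(Y_t)\,dt$.
\end{enumerate}
\end{lemma}
\begin{proof}
Write $m=m_u$ and $a=a_u$. Karamata's theorem gives $m\,\Ex[1-e^{-\lambda\Delta_1/a}]\to\Gamma(2-\beta)\lambda^\beta$. Hence the random measure with distribution function $x\mapsto\omega_{\lfloor mx\rfloor}/a$ converges in law to $dZ$ in the vague topology. By Skorokhod's representation we may assume that it converges a.s.

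Let $S$ be the sequence of successive distinct integers visited by $mB$. Let $n(v)$ be the number of steps completed by the Brownian time $v$, and let $N_v(j)$ be the number of these steps that cross the edge $j$. Thus $N_v(j)$ counts the crossings of $[(j-1)/m,j/m]$ by $B$ in both directions. The uniform version of L\'evy's downcrossing theorem \cite{CLPT} states that a.s., for every $v_o>0$,
\[
\sup_{v\le v_o}\,\sup_{j\in\Z}\big|N_v(j)/m-L_v(j/m)\big|\to0.
\]
For $z\in[-\infty,\infty)$, the time spent above $za$ up to time $T_{n(v)}$ is $\sum_jN_v(j)(\omega_j\vee za-\omega_{j-1}\vee za)$. Since $L$ is continuous and compactly supported in space, this time divided by $u=am$ converges to $\int L_v\,d(Z\vee z)$, locally uniformly in $v$.

With $z=-\infty$ we get $T_{n(v)}/u\to A_v$. Part (i) follows because $\sigma_k=n(\varsigma_{k/m})$, $\varsigma_{\pm k/m}\to\varsigma_{\pm x}$ a.s., and $\omega_k=o(u)$. If $\alpha<1$, then $d(Z\vee z)=\pi_z\,dZ$, so the limit above equals $\int_0^{A_v}\pi_z(Y_t)\,dt$. Taking $v=A^{-1}(w)$ gives (ii).
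\end{proof}

The following estimate is our basic tool. With $\zeta=1$ it limits the number of explored edges, and with $\zeta=\mathrm i$ it shows that entrance times are spread out.
\begin{lemma}\label{lem:decay}
There exists $u_o>0$ such that for all $u\ge u_o$, $k\ge1$, and $\zeta\in\{1,\mathrm i\}$,
\begin{equation}\label{decay}
\Ex\big[\,\big|E[e^{-\zeta D_k/u}]\big|\,\big]\le Ce^{-ck/m_u}.
\end{equation}
Consequently, for all $s>0$ and $k\ge1$,
\begin{equation}\label{exptail}
\PP[D_k<s]\le Ce^{-ck/m_s}.
\end{equation}
\end{lemma}
\begin{proof}
Put $n:=\lceil m_u\rceil$. Let $\mathcal O_j$ be the event that after step $\sigma_{jn}$ the walk hits $(j+1)n$ before $(j-1)n$, so that $P[\mathcal O_j]=1/2$. Set
\[
\mathsf C_j:=\tfrac12+\big|E\big[e^{-\zeta(D_{(j+1)n}-D_{jn})/u};\mathcal O_j\big]\big|\le1.
\]
By independence of the increments, $|E[e^{-\zeta D_k/u}]|$ is at most the product of the $\mathsf C_j$ over the even $j\ge0$ with $(j+1)n\le k$. There are at least $k/(2n)-1$ factors. They are i.i.d.\ under $\prob$, because $\mathsf C_j$ involves only the edges in $((j-1)n,(j+1)n]$. It therefore suffices to show that $\limsup_{u\to\infty}\Ex[\mathsf C_0]<1$. By Lemma \ref{lem:coupling} and dominated convergence,
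\[
\lim_{u\to\infty}\Ex[\mathsf C_0]=\tfrac12+\Ex\big[\,\big|E[e^{-\zeta A_{\varsigma_1}};\varsigma_1<\varsigma_{-1}]\big|\,\big].
\]
On $\{\varsigma_1<\varsigma_{-1}\}$ we have $0<A_{\varsigma_1}\le(Z(1)-Z(-1))\sup_xL_{\varsigma_1}(x)$. By the Ray-Knight theorem, recalled in Appendix \ref{app:c}, this supremum is arbitrarily small with positive probability on that event. Hence, given $Z$ and the event, $A_{\varsigma_1}$ is positive and is not concentrated on a coset of $2\pi\Z$. For both values of $\zeta$ the modulus above is thus less than $1/2$, which proves \eqref{decay}.

For \eqref{exptail}, take $u:=s\vee u_o$ and use $\PP[D_k<s]\le e\,\EE[e^{-D_k/u}]$ and $m_u\le m_{u_o}m_s$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:U}]
We have $U(s)/m_s=\int_0^\infty\PP[D_{\lceil m_sx\rceil}<s]\,dx$. By \eqref{selfsim}, $\PP[A_{\varsigma_x}=1]=0$ for all but countably many $x$. Lemma \ref{lem:coupling}, \eqref{exptail}, and dominated convergence give
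\begin{equation}\label{cint}
\lim_{s\to\infty}\frac{U(s)}{m_s}=\int_0^\infty\PP[A_{\varsigma_x}<1]\,dx=\frac1{\Gamma(1+\gamma)}\int_0^\infty\EE[e^{-A_{\varsigma_x}}]\,dx,
\end{equation}
the last equality being due to \eqref{selfsim}. The last integral is computed in Appendix \ref{app:c}.
\end{proof}
Since $U(s)\ge\sum_k2^{-k}=1$, it follows that $cm_s\le U(s)\le Cm_s$ for all $s>0$.

\subsection{Regularity in time}

The next lemma will allow us to replace probabilities at a fixed time with time averages.
\begin{lemma}\label{lem:smooth}
There exist non-negative functions $\mathcal J_{k,t}$ of $\{\Delta_j\}_{j<k}$ with the following properties.
\begin{enumerate}[(i)]
\item For each $\eta>0$ there is $C_\eta<\infty$ such that $\Ex[\mathcal J_{k,t}]\le C_\eta$ for all $t\ge1$ and $k\ge\eta m_t$.
\item For every $\omega$, $x\ge0$, $1\le k\le\kappa(x)$, and $0\le t'\le t$,
\[
\big|P[X_t>x]-P[X_{t'}>x]\big|\le\mathcal J_{k,t}\Big(\frac{t-t'+1}t+\frac1{\Delta_{\kappa(x)}}\Big).
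\]
\end{enumerate}
\end{lemma}
\begin{proof}
Let $\chi(\theta):=|E[e^{\mathrm i\theta D_k}]|=|E[e^{\mathrm i\theta H_k}]|$ and $\theta_o:=1/u_o$. Set
\[
\mathcal J_{k,t}:=(1+4u_o)\int_0^{t\theta_o}(1+w)\,\chi(w/t)\,dw.
\]
For $1\le w\le t\theta_o$, Potter's bound gives $m_t/m_{t/w}\ge cw^{\gamma/2}$. So \eqref{decay} yields $\Ex[\chi(w/t)]\le C\exp(-c\eta w^{\gamma/2})$ for $k\ge\eta m_t$. As $\gamma>0$, (i) follows.

For (ii), let $\mathcal I:=\{u\in[0,t]:X_{H_k+u}>x\}$. This set is independent of $H_k$ under $P$, and we condition on it. Successive upcrossings of $x$ are at least $2\Delta_\kappa$ apart, so $\mathcal I$ is a union of $n\le1+t/\Delta_\kappa$ intervals. The particle does not exceed $x$ before $H_k$. Hence
\[
\one_{\{X_t>x\}}-\one_{\{X_{t'}>x\}}=g(H_k),\qquad g(h):=\one_{\mathcal I}(t-h)-\one_{\mathcal I}(t'-h).
\]
The Fourier transform of $g$ satisfies $|\hat g(\theta)|\le t(t-t')|\theta|$.

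We use Selberg's extremal functions \cite{Vaaler}: the indicator of a bounded interval has a continuous majorant and a continuous minorant, each at $L^1$-distance $2\pi/\theta_o$ from it and with Fourier transform supported in $[-\theta_o,\theta_o]$. Adding such functions we obtain $g^-\le g\le g^+$, with $\hat g^\pm$ supported in $[-\theta_o,\theta_o]$ and $\|g^\pm-g\|_1\le4\pi nu_o$. By Fourier inversion,
\[
\big|E[g^\pm(H_k)\mid\mathcal I]\big|\le\frac1\pi\int_0^{\theta_o}\big(t(t-t')\theta+4\pi nu_o\big)\chi(\theta)\,d\theta\le\mathcal J_{k,t}\,\frac{t-t'+n}t.\qedhere
\]
\end{proof}

\subsection{Truncated sums}

Markov's inequality for the truncated gaps gives
\begin{equation}\label{markov}
\prob[\omega_l>x]\le l\mu(x)/x.
\end{equation}
Fix $N:=\lceil4\alpha\rceil+2\ge3$ and set $\vartheta(x):=\Ex[(\Delta_1\wedge x)^2]/(x\mu(x))\le1$. If $\alpha<2$, then $\vartheta(x)=O(\rho(x))$ by Karamata's theorem. If $\alpha\ge2$, then $\vartheta(x)=O(x^{-1/2})$, while $\rho(x)\ge x^{-\alpha}$ for large $x$. In both cases $\vartheta(x)^N=O(\rho(x)^2)$.

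By the maximal form of Bennett's inequality, the partial sums of independent centered variables bounded by $b$, with total variance at most $v$, reach $Nb$ with probability at most $(ev/(Nb^2))^N$. Therefore, for large $x$, $0<b\le x$, and $n\ge1$,
\begin{equation}\label{bennett}
\prob\bigg[\max_{l\le n}\Big|\sum_{j=1}^l\big(\Delta_j\wedge b-\mu(b)\big)\Big|\ge Nb\bigg]\le C\Big(\frac{nx\mu(x)}{b^2}\Big)^N\rho(x)^2.
\end{equation}

\section{Annealed fluctuations: proof of Theorem \ref{thm:tail}}

It suffices to prove the asymptotics along an arbitrary sequence $(t,x)$ with $t\to\infty$ and $0\le x<t$, and we may pass to subsequences. Write
\[
z:=\frac x{a_t},\qquad s:=t-x,\qquad\kappa:=\kappa(x),
\]
and assume that $x/t\to y\in[0,1]$. When $z\to\infty$, set
\[
r:=\frac{m_s\mu(x)}x,\qquad\psi:=m_sQ(x)=r\rho(x),\qquad n:=\Big\lceil\frac{m_s}{\sqrt r}\Big\rceil.
\]
Then $c\psi\le\Psi_t(x)\le C\psi$. Also $r\le Cz^{-\beta/2}\to0$, by $m_s\le a_t/\mu(a_t)$ and Potter's bound.

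We split $\{X_t>x\}$ according to the length of the edge that contains $x$. In Sections \ref{sec:long} and \ref{sec:short} we prove that, if $z\to\infty$, then
\begin{gather}
\PP[X_t>x,\ \Delta_\kappa>x]\sim\Psi_t(x),\label{long}\\
\PP[D_\kappa<s,\ \Delta_\kappa\le x,\ \kappa\le n]=o(\psi).\label{short}
\end{gather}
By \eqref{incl}, \eqref{short}, and \eqref{exptail}, the remainder $\Pi:=\PP[X_t>x,\ \Delta_\kappa\le x]$ satisfies
\begin{equation}\label{Pi}
\Pi\le o(\psi)+\PP[X_t>x,\ D_n<s],\qquad\PP[D_n<s]\le Ce^{-c/\sqrt r}.
\end{equation}

\medskip\noindent\emph{The case $\alpha<1$.} Here $\psi\sim(1-\alpha)r$, so $\Pi=o(\psi)$. Thus $\PP[X_t>x]\sim\Psi_t(x)$ whenever $z\to\infty$, and equivalently
\begin{equation}\label{diag}
\lim_{z_o\to\infty}\limsup_{t\to\infty}\sup_{z_oa_t\le x<t}\bigg|\frac{\PP[X_t>x]}{\Psi_t(x)}-1\bigg|=0.
\end{equation}
In Section \ref{sec:typical} we prove that, for each fixed $z>0$,
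\begin{equation}\label{typical}
\lim_{t\to\infty}\PP[X_t>za_t]=\PP[\Xi>z].
\end{equation}
The laws involved are symmetric and the limit is continuous, so the convergence is uniform in $z\ge0$. Since $\Psi_t(za_t)\to\frac{1-\alpha}{1+\alpha}c_\alpha z^{-\alpha}$, \eqref{diag} and \eqref{typical} give the tail of $\Xi$. In particular $\PP[\Xi>z_o]>0$ for all $z_o$, and part (ii) follows.

\medskip\noindent\emph{The case $\alpha\ge1$.} Now $\Lambda:=\ln(1/\rho_t)$ tends to infinity and is $O(\ln t)$. The following lemma is proved in Section \ref{sec:gauss}.
\begin{lemma}\label{lem:gauss}
Let $\alpha\ge1$. For large $t$ there are sets of environments $\mathcal G$ and $\mathcal B$, with $\mathcal B$ increasing in the gaps, such that:
\begin{enumerate}[(i)]
\item $\prob[\mathcal B]\le\Lambda^C\rho_t$ and $\prob[\mathcal G^c\setminus\mathcal B]\le\Lambda^C\rho_t^2$;
\item $\Delta_{\kappa(za_t)}\le a_t$ for $\omega\in\mathcal G$ and $z\in[0,\Lambda^5]$;
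\item $P[X_t>za_t]\sim\bPhi(z)$ uniformly in $\omega\in\mathcal G$ and $z\in[0,\Lambda^5]$.
\end{enumerate}
\end{lemma}
If $z\ge1$, then $m_s\ge m_t/(2z)$. Indeed, $m_s\ge m_t/2$ when $x\le t/2$, and $m_t/(2z)<1$ otherwise. Potter's bound then gives
\begin{equation}\label{psilow}
\psi\ge c\rho_tz^{-\alpha-2}.
\end{equation}
We may assume that the whole sequence lies in one of three zones.

Suppose $z\le\sqrt\Lambda$. Then $\bPhi(z)\ge c\sqrt{\rho_t}/\Lambda$. Both $\prob[\mathcal G^c]$ and $\one_{\{x>a_t\}}\Psi_t(x)\le C\rho_t$ are therefore $o(\bPhi(z))$, and Lemma \ref{lem:gauss}(iii) gives the claim.

Suppose $\sqrt\Lambda\le z\le\Lambda^5$. By Lemma \ref{lem:gauss}(ii) and \eqref{Pi},
\[
0\le\Pi-\PP[X_t>x,\ \mathcal G]\le o(\psi)+\PP[\mathcal B,\ D_n<s]+\prob[\mathcal G^c\setminus\mathcal B].
\]
For a fixed walk the event $\{D_n<s\}$ is decreasing in the gaps. Harris' inequality and $r\le Cz^{-1/2}$ give
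\[
\PP[\mathcal B,\ D_n<s]\le\prob[\mathcal B]\,\PP[D_n<s]\le C\Lambda^C\rho_te^{-c\Lambda^{1/8}}.
\]
By \eqref{psilow} all the error terms are $o(\psi)$. Hence $\Pi=(1+o(1))\bPhi(z)+o(\psi)$, and \eqref{long} gives the claim.

Suppose $z\ge\Lambda^5$. Then \eqref{psilow} gives $\psi\ge ce^{-z^{1/5}}z^{-\alpha-2}$, while \eqref{Pi} gives $\Pi\le o(\psi)+Ce^{-cz^{1/4}}$. So $\Pi$ and $\bPhi(z)$ are both $o(\psi)$, and \eqref{long} completes the proof of part (i).

\subsection{The limit (\ref{long}) for the long gap}\label{sec:long}

We mark a long edge. Introduce a random index $K$ through the probability measure
\[
\Pt[K=k,\ \cdot\ ]:=\frac{\PP[\ \cdot\ ,\ D_k<s,\ \Delta_k>x]}{U(s)Q(x)},\qquad k\ge1.
\]
It has total mass one because $D_k$ is independent of $\Delta_k$. We have $\{\kappa=k,\Delta_\kappa>x\}=\{\omega_{k-1}\le x,\Delta_k>x\}$. By \eqref{incl}, for every $t'\le t$,
\begin{equation}\label{palm}
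p(t'):=\Pt[X_{t'}>x,\ \omega_{K-1}\le x]=\frac{\PP[X_{t'}>x,\ \Delta_\kappa>x]}{U(s)Q(x)}.
\end{equation}
So we must prove that $p(t)\to h_\alpha(y)$.

Under $\Pt$, the variable $\Delta_K/x$ is independent of $D_K$ and converges in law to $W$. Moreover, let $\mathcal E_k$ be events that do not involve $\Delta_k$. Then $\Pt[\mathcal E_K]=\sum_k\PP[\mathcal E_k,D_k<s]/U(s)$, and \eqref{exptail} shows that
\begin{equation}\label{transfer}
\Pt[\mathcal E_K]\to0\qquad\text{if }\max_{k\le Rm_s}\PP[\mathcal E_k]\to0\text{ for every fixed }R.
\end{equation}
By \eqref{markov}, $\prob[\omega_{k-1}>\delta x]\le Rr/\delta$ for $k\le Rm_s$ and $\delta\le1$. Hence $\omega_{K-1}/x\to0$ in $\Pt$-probability.

\medskip\noindent\emph{The case $y=1$.} We have $\Pt[\Delta_K>t]=Q(t)/Q(x)\to1$. If $\Delta_K>t$ and $\omega_{K-1}\le x$, then $H_K<t$ and the particle is still making its first crossing of the edge $K$ at time $t$. Thus $X_t=t-D_K>x$, and $p(t)\to1$.

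\medskip
From now on $y<1$, so that $s$ is of order $t$. Since $\Pt[D_K<us]=U(us)/U(s)\to u^\gamma$ for $u\in(0,1]$, the variable $D_K/s$ converges in law to $\Theta$.

Let $j:=\lceil t/x\rceil\le2m_t/z$. Lemma \ref{lem:exc} with $l=\lceil\eta m_t\rceil$ and \eqref{markov} give, for all $k$ and all $\delta,\eta>0$,
\[
\PP[\mathsf T_{k,j}>\delta t]\le\frac j{\eta m_t}+\prob[\omega_{2l-2}>a_t]+\frac{2ja_t}{\delta t}\le\frac2{\eta z}+2\eta+\frac4{\delta z}.
\]
By \eqref{transfer}, $\mathsf T:=\mathsf T_{K,j}$ satisfies $\mathsf T/t\to0$ in $\Pt$-probability. As $j\Delta_K>t$, the particle spends a time at most $\mathsf T$ outside the edge $K$ during $[H_K,t]$. For $u\in[H_K,t]$, let $\tau(u)\in[u-H_K-\mathsf T,u-H_K]$ be the time spent in this edge up to time $u$. Then
\begin{equation}\label{bounce}
X_u=\omega_{K-1}+\dist(\tau(u),2\Delta_K\Z)
\end{equation}
when the particle is in the edge. Otherwise \eqref{bounce} holds up to an error of at most $\mathsf T$.

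\medskip\noindent\emph{The case $0<y<1$.} On $\{\omega_{K-1}\le x\}$ we have $H_K<t$, and \eqref{bounce} gives
\[
\big|X_t-\dist(t-D_K,2\Delta_K\Z)\big|\le2\mathsf T+2\omega_{K-1}.
\]
Hence $X_t/t$ converges in law to $\dist(1-(1-y)\Theta,2yW\Z)$. This variable has no atoms, so $p(t)\to h_\alpha(y)$.

\medskip\noindent\emph{The case $y=0$.} Fix $\varepsilon\in(0,1)$ and let $I:=[(1-\varepsilon)t,t]$. The event $\{H_K\le(1-\varepsilon)t,\ \omega_{K-1}\le x\}$ has limiting $\Pt$-probability $(1-\varepsilon)^\gamma\ge1-\varepsilon$. On this event, by \eqref{bounce} and \eqref{saw}, the time spent above $x$ during $I$ differs from
\[
\varepsilon t\Big(1-\frac{x-\omega_{K-1}}{\Delta_K}\Big)
\]
by at most $2x+2\mathsf T$, which is $o(t)$ in probability. Since $\EE[1-1/W]=1/(1+\alpha)$, we find
\begin{equation}\label{average}
\limsup\bigg|\frac1{\varepsilon t}\int_Ip(t')\,dt'-\frac1{1+\alpha}\bigg|\le\varepsilon.
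\end{equation}
To remove the average, write \eqref{palm} as
\[
p(t')=\frac1{U(s)Q(x)}\sum_{k\ge1}\Ex\big[P[X_{t'}>x];\ \omega_{k-1}\le x,\ \Delta_k>x\big].
\]
The $k$th term of the sum is at most $\PP[D_k<s]Q(x)$. By \eqref{exptail}, the indices outside $[\eta m_t,m_t/\eta]$ contribute at most $C\eta$ to $p(t')$. To the other indices we apply Lemma \ref{lem:smooth}, noting that $\kappa=k$ and that $\mathcal J_{k,t}$ is independent of $\Delta_k$. This gives
\[
\sup_{t'\in I}|p(t)-p(t')|\le C\eta+\frac{C\,C_\eta}\eta\Big(\varepsilon+\frac2x\Big).
\]
Combine this with \eqref{average}, and let $t\to\infty$, then $\varepsilon\to0$, then $\eta\to0$. We obtain $p(t)\to1/(1+\alpha)=h_\alpha(0)$.

\subsection{The limit (\ref{short}) for the short gaps}\label{sec:short}

We adapt the usual truncation argument for heavy-tailed sums \cite{Nagaev}. Fix $\delta\in(0,1)$ and put $b:=\delta x/(2N)$. On the event in \eqref{short}, the gaps $\Delta_1,\ldots,\Delta_\kappa$ are all at most $x$, their sum exceeds $x$, and $D_k<s$ for all $k\le\kappa$. So at least one of the following occurs:
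\begin{enumerate}[(a)]
\item $D_k<s$ and $(1-\delta)x<\Delta_k\le x$ for some $k\ge1$;
\item $D_k<s$, $\Delta_j>b$, and $\Delta_k>b$ for some $1\le j<k$;
\item $\sum_{j=1}^n(\Delta_j\wedge b)>\delta x$.
\end{enumerate}
The probability of (a) is at most
\[
U(s)\big[Q((1-\delta)x)-Q(x)\big]\le C\big[(1-\delta)^{-\alpha}-1+o(1)\big]\psi.
\]
For (b) we use the independence of $\Delta_k$, Harris' inequality for $\{D_k<s\}$ and $\{\Delta_j>b\}$, and \eqref{exptail}. They bound its probability by
\[
Q(b)^2\sum_{k\ge1}k\,\PP[D_k<s]\le Cm_s^2Q(b)^2=O(\psi^2)=o(\psi).
\]
For (c), note that $n\mu(b)\le n\mu(x)\le2\sqrt r\,x\le Nb$ eventually, while $\delta x=2Nb$. By \eqref{bennett}, its probability is $O(r^{3/2}\rho(x)^2)=o(\psi)$. Letting $\delta\to0$ proves \eqref{short}.

\subsection{The limit (\ref{typical}) for the typical fluctuations}\label{sec:typical}

Let $\alpha<1$, fix $z>0$ and $\varepsilon,\eta\in(0,1)$, and put $x:=za_t$ and $k:=\lceil\eta m_t\rceil$. By \eqref{markov}, $\prob[\kappa<k]\le C\eta$, with $C$ depending on $z$. Since $\mu=+\infty$, the renewal theorem gives
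\[
\prob[\Delta_\kappa\le1/\varepsilon]\le\sum_{j\ge1}\prob[x<\omega_j\le x+1/\varepsilon]\to0.
\]
Lemma \ref{lem:smooth} therefore shows that
\[
\limsup_{t\to\infty}\sup_{(1-\varepsilon)t\le t'\le t}\big|\PP[X_t>x]-\PP[X_{t'}>x]\big|\le C\eta+2C_\eta\varepsilon.
\]
On the other hand, Lemma \ref{lem:coupling}(ii) and \eqref{selfsim} give
\[
\lim_{t\to\infty}\frac1{\varepsilon t}\int_{(1-\varepsilon)t}^t\PP[X_{t'}>x]\,dt'=\frac1\varepsilon\int_{1-\varepsilon}^1\PP[u^\nu\Xi>z]\,du.
\]
Letting $\varepsilon\to0$ and then $\eta\to0$ proves \eqref{typical}.

\subsection{The Gaussian zone: proof of Lemma \ref{lem:gauss}}\label{sec:gauss}

Write $a=a_t$, $m=m_t$, and $\bar\mu:=\mu(a)=a/m$, so that $t=\bar\mu m^2$. Set $R:=\Lambda^6$, $\eta:=R^{-5}$, $b:=\eta a/(2N)$, and $w_j:=\omega_j-j\bar\mu$. Define
\[
\mathcal G:=\Big\{\max_{|j|\le Rm}|w_j|\le\eta a\Big\},\qquad\mathcal B:=\Big\{\max_{|j|\le Rm}\Delta_j>b\Big\}.
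\]
Potter's bound gives $RmQ(b)\le\Lambda^C\rho_t$, and hence the bound on $\prob[\mathcal B]$. It also gives $Rm(\bar\mu-\mu(b))\le RmaQ(b)\le\eta a/2$ for large $t$. Outside $\mathcal B$ the relevant gaps equal their truncations at $b$, and $Nb=\eta a/2$. Applying \eqref{bennett} with $x=a$ on each side of the origin, we get $\prob[\mathcal G^c\setminus\mathcal B]\le\Lambda^C\rho_t^2$. This is (i).

On $\mathcal G$ we have $\omega_{\lfloor Rm\rfloor}\ge(R-2)a>\Lambda^5a$, and the first $\lfloor Rm\rfloor$ gaps are at most $\bar\mu+2\eta a\le a$. This is (ii).

For (iii), fix $\omega\in\mathcal G$. Define $G$ on $\Z$ by $G(0):=0$ and $G(j)-G(j-1):=w_j+w_{j-1}$. Then
\begin{equation}\label{mart}
T_l-\bar\mu l=\sum_{i=1}^lV_i(w_{S_i}-w_{S_{i-1}})=G(S_l)-2\sum_{i=1}^lV_iw_{S_{i-1}}.
\end{equation}
The last sum is a $P$-martingale, whose increments are bounded by $\eta a$ as long as $|S|\le Rm$. Let $l_o:=\lfloor m^2\rfloor$. By the maximal Azuma-Hoeffding inequality, outside an event of $P$-probability at most $Ce^{-cR^2}$ we have
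\[
\max_{l\le2l_o}|S_l|\le Rm,\qquad\max_{l\le2l_o}\Big|\sum_{i=1}^lV_iw_{S_{i-1}}\Big|\le R\eta am,\qquad\max_{|l-l_o|\le5R\eta m^2}|S_l-S_{l_o}|\le\frac mR.
\]
Then \eqref{mart} gives $|T_l-\bar\mu l|\le4R\eta t$ for all $l\le2l_o$. If $T_l\le t<T_{l+1}$, it follows that $l$ and $l+1$ are within $5R\eta m^2$ of $l_o$ for large $t$. Since $X_t$ lies between $\omega_{S_l}$ and $\omega_{S_{l+1}}$, we conclude that
\[
P\bigg[\Big|\frac{X_t}a-\frac{S_{l_o}}m\Big|>\frac2R\bigg]\le Ce^{-cR^2}.
\]
The moderate deviation form of the de Moivre-Laplace theorem \cite[Section VII.6]{Feller} states that $P[S_l>u\sqrt l]\sim\bPhi(u)$ for $u=o(l^{1/6})$. For $0\le z\le\Lambda^5=o(R)$ it yields, uniformly,
\[
P[S_{l_o}/m>z\pm2/R]\sim\bPhi(z\pm2/R)\sim\bPhi(z).
\]
As $e^{-cR^2}=o(\bPhi(z))$ in this range, (iii) follows. \qed

\section{Annealed moments: proof of Theorem \ref{thm:mom}}

By symmetry, $\EE[|X_t|^q]=2\int_0^tqx^{q-1}\PP[X_t>x]\,dx$. For fixed $z_o\ge1$ set
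\[
I_t(z_o):=2\int_{z_oa_t}^tqx^{q-1}\Psi_t(x)\,dx.
\]
Recall that $\Psi_t(x)\le Cm_tQ(x)$. We claim that
\begin{align}
&\limsup_{t\to\infty}I_t(z_o)/a_t^q\le C(1-\beta)z_o^{q-\alpha}&&\text{if }q<\alpha,\label{I1}\\
&I_t(z_o)\sim\frac{2\alpha c_\alpha}{1+\alpha}\,m_t\int_{a_t}^t\ell(x)\frac{dx}x&&\text{if }q=\alpha,\label{I2}\\
&I_t(z_o)\sim d_q\,m_tt^qQ(t)&&\text{if }q>\alpha.\label{I3}
\end{align}
The bound \eqref{I1} follows from Karamata's theorem and $\rho_t\to1-\beta$. For \eqref{I3}, substitute $x=yt$ and use $\Psi_t(yt)/(m_tQ(t))\to F_\alpha(y)$, with Potter's bound providing domination. For \eqref{I2}, the uniform convergence theorem and $t/a_t\to\infty$ give
\begin{equation}\label{slow}
\ell(a_t)+\ell(t)=o\Big(\int_{a_t}^t\ell(x)\frac{dx}x\Big).
\end{equation}
So, for each $\delta>0$, the ranges $x\le z_oa_t$ and $x\ge\delta t$ are negligible. In between, $h_\alpha(x/t)U(t-x)/m_t$ is eventually as close to $c_\alpha/(1+\alpha)$ as we wish, if $\delta$ is small.

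Let $\alpha\ge1$. Integrating Theorem \ref{thm:tail}(i) gives $\EE[|X_t|^q]\sim g_qa_t^q+I_t(1)$. This settles the cases $q<\alpha$ and $q>\alpha>1$. If $q=\alpha>1$, then $I_t(1)=t^{1/2+o(1)}=o(a_t^q)$. If $q>\alpha=1$, then $I_t(1)=t^{q-1/2+o(1)}$ dominates $a_t^q$. If $q=\alpha=1$, then $g_1=c_1=\sqrt{2/\pi}$ and
\[
a_t+m_t\int_{a_t}^tQ(x)\,dx=m_t\mu(t).
\]

Let $\alpha<1$. By \eqref{typical}, the range $x\le z_oa_t$ contributes $(1+o(1))\,a_t^q\,\EE[(|\Xi|\wedge z_o)^q]$. By \eqref{diag}, the remaining range contributes $I_t(z_o)$, up to a relative error that vanishes as $t\to\infty$ and then $z_o\to\infty$. If $q<\alpha$, the result follows from \eqref{I1}. If $q\ge\alpha$, then $a_t^q=o(I_t(z_o))$. For $q=\alpha$ this follows from \eqref{slow} and $m_t\ell(a_t)\sim(1-\alpha)a_t^\alpha$, and for $q>\alpha$ from $q\nu<q-\alpha+\gamma$. The result then follows from \eqref{I2} and \eqref{I3}. \qed

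\section{Quenched fluctuations: proof of Theorem \ref{thm:qtail}}

We use the hitting-time method developed by Comets, Gantert, and Zeitouni \cite{CGZ} for random walks in random environment. Let $0\le x<t$ and $\kappa=\kappa(x)$. After step $\sigma_\kappa$, the walk hits $\kappa(t)$ before $\kappa-1$ with probability at least $1/\kappa(t)$. In that case the particle, once above $x$, stays there until it reaches $\omega_{\kappa(t)}>t$, which happens after time $t$. Together with \eqref{incl}, this gives
\begin{equation}\label{sandwich}
\frac{P[D_\kappa<t-x]}{\kappa(t)}\le P[X_t>x]\le P[D_\kappa<t-x].
\end{equation}

Since $P[D_1=0]=1/2$, we have $0\le\phi\le\ln2$. The function $\phi$ is concave and continuous, and it is differentiable on $(0,\infty)$ by dominated convergence. Moreover $\phi'(+\infty)=0$, and $\phi'(0+)=+\infty$ because $E[D_1]=2\sum_{j\le0}\Delta_j=+\infty$. Hence
\[
\phi^*(v):=\sup_{\lambda\ge0}\{\phi(\lambda)-\lambda v\}
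\]
is positive, finite, and continuous on $(0,\infty)$.

The increments of $D_k$ are independent under $P$, and their laws form a stationary ergodic sequence under $\prob$. By the ergodic theorem and monotonicity in $\lambda$, a.s.\ $k^{-1}\ln E[e^{-\lambda D_k}]\to-\phi(\lambda)$ for all $\lambda\ge0$. We claim that then
\begin{equation}\label{LDD}
\lim_{k\to\infty}k^{-1}\ln P[D_k<vk]=-\phi^*(v)\qquad\text{for all }v>0.
\end{equation}
The upper bound is Chernoff's inequality. For the lower bound, take $0<v'<v$ and $\lambda>0$ with $\phi'(\lambda)=v'$. Under the law tilted by $e^{-\lambda D_k}$, Chernoff's inequality and differentiability give $D_k/k\to v'$ in probability. So the lower limit in \eqref{LDD} is at least $-\phi(\lambda)+\lambda v'=-\phi^*(v')$, and we let $v'\uparrow v$.

Finally, $\kappa(x)\sim x/\mu$ a.s. By \eqref{sandwich}, \eqref{LDD}, and the continuity of $\phi^*$, we get $t^{-1}\ln P[X_t>yt]\to-(y/\mu)\,\phi^*(\mu(1-y)/y)$, which is the claim. \qed

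\section{Quenched moments: proof of Theorem \ref{thm:qmom}}

Almost surely $|\omega_{\pm k}|=k^{1/\alpha+o(1)}$. The upper bound is the Marcinkiewicz-Zygmund law. The lower bound follows from $\prob[\omega_k\le x]\le e^{-kQ(x)}$ and the Borel-Cantelli lemma.

Fix $\varepsilon\in(0,\gamma)$ and put $k:=\lceil t^{\gamma-\varepsilon}\rceil$ and $k':=\lceil t^{\gamma+\varepsilon}\rceil$. Apply \eqref{exptail} with $s=t+1$, Markov's inequality, and the Borel-Cantelli lemma along integer $t$. By monotonicity, a.s.\ $P[D_{k'}<t]$ decays faster than any power of the real variable $t$. Now
\[
E[(X_t\vee0)^q]\le\omega_{k'}^q+t^qP[D_{k'}<t]\le t^{q(\gamma+\varepsilon)/\alpha+o(1)},
\]
and the negative part is bounded in the same way.

Conversely, $k^{1+1/\alpha}=t^{1-\varepsilon/\gamma+o(1)}$, so Lemma \ref{lem:exc} gives $P[T_{\sigma_{2k}}\le t]\ge1/4$ for large $t$. From $2k$, the walk hits $k'$ before $k$ with probability at least $k/k'$. If both events occur and $D_{k'}\ge t$, then $X_t\ge\omega_k$. Hence
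\[
E[|X_t|^q]\ge\omega_k^q\Big(\frac k{4k'}-P[D_{k'}<t]\Big)\ge t^{q(\gamma-\varepsilon)/\alpha-2\varepsilon+o(1)}.
\]
As $\gamma/\alpha=1/(1+\alpha)$, letting $\varepsilon\to0$ proves the first assertion.

Now let $\alpha<1$ and fix an integer $z\ge800$. For integer $t$ put $n:=\lceil m_t\rceil$. Let $\mathcal C_t$ be the event that some $k\in(n,2n]$ satisfies $\Delta_k>za_t$ and $\sum_{|i|\le3n,\,i\ne k}\Delta_i\le a_t$. Then
\[
\prob[\mathcal C_t]=nQ(za_t)\,\prob[\omega_{6n}\le a_t]\to(1-\alpha)z^{-\alpha}\,\prob[Z(6)\le1]>0.
\]
Any finite permutation of the gaps preserves $\mathcal C_t$ for large $t$. By the Hewitt-Savage law, $\mathcal C_t$ occurs for infinitely many $t$ a.s.

On $\mathcal C_t$, put $j:=\lceil32m_t/z\rceil$, so that $j\Delta_k>32t$. Lemma \ref{lem:exc} with $l=n$ gives, for large $t$,
\[
P[H_k\le16t]\ge1/4,\qquad P[\mathsf T_{k,j}>t]\le99/z\le1/8.
\]
So with probability at least $1/8$ the particle spends a time at least $15t$ in the edge $k$ during $[16t,32t]$. By \eqref{saw}, it then spends a time at least $7t$ above $za_t/2$. Hence $E[|X_u|^q]\ge\frac7{128}(za_t/2)^q$ for some $u\in[16t,32t]$. Since $a_u\le32a_t$ and $z$ is arbitrary, the second assertion follows. \qed

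\appendix

\section{Proof of Lemma \ref{lem:h}}\label{app:h}

The variable $\xi:=1-(1-y)\Theta$ has density $\gamma(1-y)^{-\gamma}(1-\xi)^{-\nu}$ on $(y,1)$. Given $\xi$, we have $\dist(\xi,2yW\Z)>y$ if and only if
\[
\frac{\xi+y}{2l+2}<yW<\frac{\xi-y}{2l}\qquad\text{for some }l\ge0,
\]
with no upper constraint for $l=0$. These intervals are disjoint. They are non-empty exactly when $l<(\xi-y)/(2y)$, and then they lie in $(y,\infty)$. Their total probability is thus $(y/\xi)^\alpha f_\alpha(y/\xi)>0$. This gives the formula and positivity on $(0,1)$.

Continuity on $(0,1)$ holds because the distance is continuous in $y$ and has no atoms. Also $h_\alpha(y)\ge\PP[yW\ge1]=y^\alpha\to1$ as $y\to1$. Finally, $\Theta$ has a density. By the Riemann-Lebesgue lemma, given $W$, the fractional part of $\xi/(2yW)$ becomes uniform as $y\to0$. Hence $h_\alpha(y)\to\EE[1-1/W]=1/(1+\alpha)$. \qed

\section{The constant in Proposition \ref{prop:U}}\label{app:c}

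Bessel functions arise in a similar way in the spectral theory of random chains with power-law disorder \cite{ABSO}. Put $b:=\Gamma(2-\beta)$. Averaging over $Z$ gives
\[
\EE[e^{-A_{\varsigma_x}}]=E\Big[\exp\Big(-b\int L_{\varsigma_x}(u)^\beta\,du\Big)\Big].
\]
By the Ray-Knight theorem \cite[Chapter XI]{RY}, $u\mapsto L_{\varsigma_x}(x-u)$ is a squared Bessel process started at $0$, of dimension $2$ on $[0,x]$ and of dimension $0$ afterwards. The Markov property gives
\[
\int_0^\infty\EE[e^{-A_{\varsigma_x}}]\,dx=\int_0^\infty g(l)\varphi(l)\,dl.
\]
Here $g$ is the Green function from $0$ of the process of dimension $2$ killed at rate $bl^\beta$, and $\varphi(l)$ is the probability that the process of dimension $0$ started at $l$ escapes the same killing. They are the solutions vanishing at infinity of
\[
2(lg')'=bl^\beta g,\quad\lim_{l\downarrow0}2lg'(l)=-1,\qquad\text{and}\qquad2l\varphi''=bl^\beta\varphi,\quad\varphi(0)=1.
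\]
In the variable $w:=\nu\sqrt{2b}\,l^{1/(2\nu)}$ these reduce to modified Bessel equations, and
\[
g=\nu K_0(w),\qquad\varphi=\frac{2^{1-\nu}}{\Gamma(\nu)}w^\nu K_\nu(w).
\]
By \cite[6.576.4]{GR}, $\int_0^\infty w^{3\nu-1}K_0(w)K_\nu(w)\,dw=2^{3\nu-3}\Gamma(\nu)^2\Gamma(2\nu)^2/\Gamma(3\nu)$. Since $dl=2\nu(2b\nu^2)^{-\nu}w^{2\nu-1}dw$, we get
\[
\int_0^\infty g(l)\varphi(l)\,dl=\Big(\frac{\nu^2}2\Big)^{1-\nu}\frac{\Gamma(\nu)\Gamma(2\nu)^2}{b^\nu\,\Gamma(3\nu)}.
\]
By \eqref{cint}, the limit of $U(s)/m_s$ is $c_\alpha$. \qed

\section{A counterexample for slowly varying tails}\label{app:zero}

Let $p_n:=e^{-n(n-1)}$ and $t_0:=1$. Recursively, choose a power of two $x_n\ge t_{n-1}p_n^{-4}$ and set $t_n:=2^{n^2+1}x_n$. Let $Q$ be the step function that starts from $1$ and is multiplied by $e^{-2/n}$ at each of the points $2^jx_n$, for $n\ge1$ and $1\le j\le n^2$. Then $Q$ is slowly varying and equals $p_n$ on $[t_{n-1},2x_n)$.

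Write $t=t_n$, $x=x_n$, and $p=p_n$, and note that $2^{n^2}p\to0$. From $\mu(a)\le t_{n-1}+pa$ we get $a_t\le pt+\sqrt{t\,t_{n-1}}=o(x)$. Call an edge long if its length exceeds $t_{n-1}$, which has probability $p$. A long edge has length $\Delta\ge2x$, and $t\in2\Delta\Z$ with conditional probability $1-e^{-2n}$.

The distances between consecutive long edges, counted in edges, are of order $1/p$, which is much larger than $t/x$. So with probability tending to one, within $p^{-3}$ steps the walk finds a long edge and crosses it $t/x$ times without entering another one. These steps spend a time at most $t_{n-1}p^{-3}\le px$ on the other edges. As $t\in2\Delta\Z$, it follows that $|X_t|\le2px$. Hence $\PP[X_t>x]\to0$.

On the other hand, with probability bounded away from zero there is no long edge among the first $\lceil1/p\rceil$ on either side, and the walk leaves this region on the right within $p^{-3}$ steps. Therefore $U(t-x)\ge c/p$, that is, $U(t-x)Q(x)\ge c>0$.

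\begin{thebibliography}{99}
\small
\bibitem{ABSO} S.~Alexander, J.~Bernasconi, W.~R.~Schneider, and R.~Orbach. Excitation dynamics in random one-dimensional systems. \emph{Rev. Mod. Phys.} 53 (2081/2), 175--198, 1981.
\bibitem{BFK} E.~Barkai, V.~Fleurov, and J.~Klafter. One-dimensional stochastic L\'evy-Lorentz gas. \emph{Phys. Rev. E} 61, 1164--1169, 2000.
\bibitem{BBW} P.~Barthelemy, J.~Bertolotti, and D.~S.~Wiersma. A L\'evy flight for light. \emph{Nature} 453, 495--498, 2008.
\bibitem{BCLL} A.~Bianchi, G.~Cristadoro, M.~Lenci, and M.~Ligab\`o. Random walks in a one-dimensional L\'evy random environment. \emph{J. Stat. Phys.} 163, 22--40, 2016.
\bibitem{BCP} A.~Bianchi, G.~Cristadoro, and G.~Pozzoli. Ladder costs for random walks in L\'evy random media. arXiv:2206.02271.
\bibitem{BLP} A.~Bianchi, M.~Lenci, and F.~P\`ene. Continuous-time random walk between L\'evy-spaced targets in the real line. \emph{Stochastic Process. Appl.} 130, 708--732, 2020. arXiv:1806.02278.
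\bibitem{BGT} N.~H.~Bingham, C.~M.~Goldie, and J.~L.~Teugels. \emph{Regular Variation}. Cambridge University Press, 1987.
\bibitem{BLM} S.~Boucheron, G.~Lugosi, and P.~Massart. \emph{Concentration Inequalities}. Oxford University Press, 2013.
\bibitem{BCV} R.~Burioni, L.~Caniparoli, and A.~Vezzani. L\'evy walks and scaling in quenched disordered media. \emph{Phys. Rev. E} 81, 060101, 2010.
\bibitem{CLPT} R.~V.~Chacon, Y.~Le Jan, E.~Perkins, and S.~J.~Taylor. Generalised arc length for Brownian motion and L\'evy processes. \emph{Z. Wahrsch. Verw. Gebiete} 57, 197--211, 1981.
\bibitem{Chen} J.~Chen. Scaling limit of the step-reinforced and stochastic L\'evy-Lorentz model on weakly entangled integer lattice. arXiv:2602.04282.
\bibitem{CGZ} F.~Comets, N.~Gantert, and O.~Zeitouni. Quenched, annealed and functional large deviations for one-dimensional random walk in random environment. \emph{Probab. Theory Related Fields} 118, 65--114, 2000.
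\bibitem{DDS} D.~Denisov, A.~B.~Dieker, and V.~Shneer. Large deviations for random walks under subexponentiality: the big-jump domain. \emph{Ann. Probab.} 36, 1946--1991, 2008.
\bibitem{Feller} W.~Feller. \emph{An Introduction to Probability Theory and Its Applications}, Vol.~I, 3rd ed. Wiley, 1968.
\bibitem{FIN} L.~R.~G.~Fontes, M.~Isopi, and C.~M.~Newman. Random walks with strongly inhomogeneous rates and singular diffusions: convergence, localization and aging in one dimension. \emph{Ann. Probab.} 30, 579--604, 2002.
\bibitem{GR} I.~S.~Gradshteyn and I.~M.~Ryzhik. \emph{Table of Integrals, Series, and Products}, 7th ed. Academic Press, 2007.
\bibitem{KK} K.~Kawazu and H.~Kesten. On birth and death processes in symmetric random environment. \emph{J. Stat. Phys.} 37, 561--576, 1984.
\bibitem{Lenci} M.~Lenci. Discrete- and continuous-time random walks in 1D L\'evy random medium. arXiv:2112.08822.
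\bibitem{Nagaev} S.~V.~Nagaev. Large deviations of sums of independent random variables. \emph{Ann. Probab.} 7, 745--789, 1979.
\bibitem{RY} D.~Revuz and M.~Yor. \emph{Continuous Martingales and Brownian Motion}, 3rd ed. Springer, 1999.
\bibitem{Stone} C.~Stone. Limit theorems for random walks, birth and death processes, and diffusion processes. \emph{Illinois J. Math.} 7, 638--660, 1963.
\bibitem{Vaaler} J.~D.~Vaaler. Some extremal functions in Fourier analysis. \emph{Bull. Amer. Math. Soc.} 12, 183--216, 1985.
\bibitem{VBB} A.~Vezzani, E.~Barkai, and R.~Burioni. Single-big-jump principle in physical modeling. \emph{Phys. Rev. E} 100, 012108, 2019.
\bibitem{Z} M.~Zamparo. Large fluctuations and transport properties of the L\'evy-Lorentz gas. \emph{Ann. Inst. Henri Poincar\'e Probab. Stat.} 59, 2023. arXiv:2010.09083.
\end{thebibliography}

\end{document}
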